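\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Dg}{\Delta_\gamma}
\newcommand{\Ng}{\nabla_\gamma}

\title{A short proof of the fractional isoperimetric theorem\\ in the Wiener space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Novaga, Pallara and Sire on the sets of least
fractional perimeter in an abstract Wiener space. The minimality of halfspaces and
their uniqueness both follow from the sign of one derivative along the
Ornstein--Uhlenbeck semigroup.
\end{abstract}

\section{Introduction}

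The aim of this note is to give a direct proof of the main result of Novaga, Pallara and
Sire \cite{NPS}, a nonlocal counterpart of the Gaussian isoperimetric inequality
\cite{Bor75,ST} and of its equality case \cite{CK}. The fractional perimeter
$P_{\gamma,s}$ in an abstract Wiener space $(X,\gamma,H)$ is the one of \cite{NPS}; its
definition is recalled in Section \ref{secnot}. By a \emph{halfspace} we mean a set that
agrees, up to a null set, with $\{\hat h<c\}$ for some unit vector $h\in H$ and some
$c\in\R$.

\begin{theorem}\label{main}
Let $s\in(0,1)$ and $m\in(0,1)$. Every halfspace of measure $m$ solves the problem
\begin{equation}\label{problem}
\min\bigl\{P_{\gamma,s}(E):\ E\subset X,\ \gamma(E)=m\bigr\},
\end{equation}
and every solution of finite perimeter is a halfspace. The minimum is finite if and only
if $s<1/2$.
\end{theorem}

The finiteness proviso is not written in \cite[Theorem 1.1]{NPS}, but it is necessary. For
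$s<1/2$ it is automatic, while for $s\ge1/2$ all the competitors in \eqref{problem} have
perimeter $+\infty$. In the later normalisation of \cite{CCLP}, where $s$ is replaced by
$s/2$, the finite case is the whole range $0<s<1$. Remark \ref{renorm} gives a form of
uniqueness that survives when the minimum is infinite.

The proof goes as follows. Let $u_t$ be the Ornstein--Uhlenbeck evolution of $\chi_E$. The
square of $P_{\gamma,s}(E)$ is a weighted integral in time of $\int u_t(1-u_t)\,d\gamma$
(Lemma \ref{subord}). As time increases we deform $a(1-a)$ through an explicit family of
concave functions of one variable (Lemma \ref{psi}), so that their integral along $u_t$
is nonincreasing for every set, and is constant exactly for halfspaces
(Theorem \ref{flow}). The only geometric input is that, at given measure, halfspaces have
the longest barycentre (Lemma \ref{bary}). We work directly in $X$, and use neither
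symmetrisation, nor compactness, nor the Gaussian isoperimetric inequality.

The original proof in \cite{NPS} applies Ehrhard symmetrisation to the extension of
$\chi_E$. Another route combines Lemma \ref{subord}, which is standard, with Borell's noise
stability inequality \cite{Bor85} and its equality case, due in $\R^n$ to Mossel and Neeman
\cite{MN}; see also \cite{Heilman,Jones}. Theorem \ref{flow} is the one-set case of those
results, in the Wiener space, and what we contribute is its proof. Mossel and Neeman also
differentiate along the semigroup, but they use a function of two variables, integrated
over pairs of correlated points. For uniqueness they show that $\Phi^{-1}(u_t)$ is affine
and then invert the semigroup. The closest argument to ours is Eldan's \cite{Eldan}. To him
we owe the idea of applying the barycentre inequality to all rescaled copies of $E$ and
comparing with a halfspace. He implements it by It\^o calculus, a time change and a
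coupling of two martingales, and our monotone quantity is a deterministic substitute for
these three steps. The gradient bound \eqref{grad} is due to Bakry and Ledoux \cite{BL},
the function \eqref{defpsi} is twice Owen's $T$ function \cite{Owen}, and the device of
moving a parameter along the flow is borrowed from Gross \cite{Gross}.

\section{Notation and preliminaries}\label{secnot}

The first two subsections contain textbook facts, for which we refer to
\cite[Chapters 2 and 5]{B}. Nothing else is quoted without proof. In the third we
express the fractional perimeter through the semigroup.

\subsection{The Wiener space}

Let $X$ be a separable Banach space, $\gamma$ a nondegenerate centred Gaussian measure on
$X$, and $H$ the Cameron--Martin space, with inner product $[\cdot,\cdot]_H$ and norm
$|\cdot|_H$. Each $h\in H$ corresponds to a measurable linear functional $\hat h$ with law
$N(0,|h|_H^2)$, and $h\mapsto\hat h$ is a linear isometry of $H$ into $L^2_\gamma(X)$.
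We write $\|\cdot\|$ for the norm of $L^2_\gamma(X)$. Null sets play no role, so all sets
are taken to be Borel. The \emph{barycentre} $b(A)\in H$ of $A\subset X$ is defined by
\[
[b(A),h]_H=\int_A\hat h\,d\gamma\qquad\forall h\in H.
\]
We denote by $\varphi$ and $\Phi$ the standard Gaussian density and distribution function
on $\R$, and we set $I=\varphi\circ\Phi^{-1}$ on $(0,1)$ and $I(0)=I(1)=0$. The function
$I$ is continuous on $[0,1]$.

\subsection{Differential operators and the Ornstein--Uhlenbeck semigroup}

Let $\Ng$ be the gradient along $H$, with domain $W^{1,2}_\gamma(X)$, and let
$\Dg=-\Ng^*\Ng$ be the Ornstein--Uhlenbeck operator. By the chain rule, if
$u\in{\rm dom}(\Dg)$ and $f$ is Lipschitz and piecewise $C^1$, then
\begin{equation}\label{parts}
\int_X f(u)\,\Dg u\,d\gamma=-\int_X f'(u)\,|\Ng u|_H^2\,d\gamma ,
\end{equation}
where $f'$ is set equal to $0$ at the corners of $f$.

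The Hermite polynomials form an orthonormal basis $(e_j)$ of $L^2_\gamma(X)$, with
$-\Dg e_j=n_je_j$ and $n_j\in\{0,1,2,\dots\}$. The eigenvalue $0$ corresponds to the
constants, and the eigenvalue $1$ to the space $\{\hat h:h\in H\}$. For
$u=\sum_j\alpha_je_j$ and $T_t=e^{t\Dg}$ we have
\begin{equation}\label{spectral}
\int_X|\Ng u|_H^2\,d\gamma=\sum_jn_j\alpha_j^2,\qquad
T_tu=\sum_je^{-n_jt}\alpha_je_j ,
\end{equation}
the first sum being finite exactly when $u\in W^{1,2}_\gamma(X)$. In particular, for $t>0$
the curve $t\mapsto T_tu$ is $C^1$ in $L^2_\gamma(X)$, with derivative $\Dg T_tu$, and it
tends to $\int u\,d\gamma$ as $t\to\infty$.

For $E\subset X$ and $t>0$ we put
\[
u_t=T_t\chi_E,\qquad k_t=(e^{2t}-1)^{-1/2},\qquad
E_{t,x}=\bigl\{\xi\in X:\ e^{-t}x+\sqrt{1-e^{-2t}}\,\xi\in E\bigr\}.
\]
Mehler's formula and its derivative then read
\begin{equation}\label{mehler}
u_t(x)=\gamma(E_{t,x}),\qquad \Ng u_t(x)=k_t\,b(E_{t,x})\qquad\text{for $\gamma$-a.e. }x.
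\end{equation}

\subsection{Fractional seminorms and fractional perimeters}

We follow \cite{NPS}, whose definition rests on the extension method of \cite{CS,TS}.

\begin{definition}
For $s\in(0,1)$ and $u\in L^2_\gamma(X)$ let
\begin{equation}\label{seminorm}
[u]_{H^s_\gamma}^2=\inf_v\int_0^\infty\!\!\int_X
\bigl(|\Ng v|_H^2+|\partial_yv|^2\bigr)\,y^{1-2s}\,d\gamma\,dy\ \in[0,+\infty].
\end{equation}
Here $v$ ranges over the $H^1_{\rm loc}$ extensions of $u$ to $X\times\R^+$, that is,
$v\in L^2_{\rm loc}(\R^+;W^{1,2}_\gamma)\cap H^1_{\rm loc}(\R^+;L^2_\gamma)$ and
$v(\cdot,y)\to u$ in $L^2_\gamma(X)$ as $y\to0$. The \emph{fractional perimeter} of
$E\subset X$ is $P_{\gamma,s}(E)=[\chi_E]_{H^s_\gamma}$.
\end{definition}

The next formula is well known in substance (see \cite{TS,CCLP}). We include a proof that
covers infinite values.

\begin{lemma}\label{subord}
There is a constant $C_s\in(0,\infty)$ such that, for every $E\subset X$,
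\begin{equation}\label{eqsub}
P_{\gamma,s}(E)^2=C_s\int_0^\infty N_E(t)\,\frac{dt}{t^{1+s}},\qquad\text{where}\quad
N_E(t)=\int_Xu_t(1-u_t)\,d\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa$ be the infimum of $Q(g)=\int_0^\infty(g^2+g'^2)\,y^{1-2s}dy$ among
$g\in H^1_{\rm loc}(\R^+)$ with $g(0^+)=1$. It is finite, as $g=e^{-y}$ shows. It is
positive, because either $g\ge1/2$ on $(0,1)$, or else
$1/4\le(\int_0^1|g'|)^2\le Q(g)/(2s)$ by the Cauchy--Schwarz inequality.

Write $\chi_E=\sum_j\alpha_je_j$ and $v=\sum_jg_j(y)e_j$, so that $g_j(0^+)=\alpha_j$. By
\eqref{spectral}, the energy of $v$ in \eqref{seminorm} is
\[
\sum_j\int_0^\infty\bigl(n_jg_j^2+g_j'^2\bigr)\,y^{1-2s}dy .
\]
If $g_j(y)=\alpha_j\,g(\sqrt{n_j}\,y)$, the $j$-th term equals $n_j^s\alpha_j^2\,Q(g)$.
When $n_j\alpha_j\neq0$ every $g_j$ has this form for some $g$, so the energy is at least
$\kappa\sum_jn_j^s\alpha_j^2$. Using for all $j$ one almost optimal $g$, truncated so that
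$0\le g\le1$, we see that this bound is the infimum. Thus
$P_{\gamma,s}(E)^2=\kappa\sum_jn_j^s\alpha_j^2$.

On the other hand $\int u_t\,d\gamma=\gamma(E)=\|\chi_E\|^2$, whence
\[
N_E(t)=\|\chi_E\|^2-\|u_t\|^2=\sum_j(1-e^{-2n_jt})\,\alpha_j^2 .
\]
Since $\int_0^\infty(1-e^{-2nt})\,t^{-1-s}dt$ is a positive constant times $n^s$, Tonelli's
theorem gives \eqref{eqsub}.
\end{proof}

\section{The isoperimetric problem}

We begin with the classical extremal property of the barycentre.

\begin{lemma}\label{bary}
For every $A\subset X$ we have $|b(A)|_H\le I(\gamma(A))$. If $0<\gamma(A)<1$, equality
holds if and only if $A$ is a halfspace.
\end{lemma}

\begin{proof}
If $\gamma(A)\in\{0,1\}$ both sides vanish. Otherwise let $c=\Phi^{-1}(\gamma(A))$, choose
a unit vector $h$ with $[b(A),h]_H=-|b(A)|_H$, and let $S=\{\hat h<c\}$. Since
$\gamma(S)=\gamma(A)$ and $\int_S\hat h\,d\gamma=-\varphi(c)$,
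\[
\varphi(c)-|b(A)|_H=\int_X(\chi_S-\chi_A)(c-\hat h)\,d\gamma
=\int_{A\triangle S}|c-\hat h|\,d\gamma .
\]
This is nonnegative, and vanishes only if $\gamma(A\triangle S)=0$. Conversely, if
$A=\{\hat\ell<c\}$ with $|\ell|_H=1$, then $|b(A)|_H\ge-[b(A),\ell]_H=\varphi(c)$.
\end{proof}

Applying the lemma to the sets $E_{t,x}$ in \eqref{mehler}, we get
\begin{equation}\label{grad}
|\Ng u_t|_H\le k_t\,I(u_t)\qquad\gamma\text{-a.e.}
\end{equation}
If $E$ is a halfspace, so is $E_{t,x}$ for a.e.\ $x$, and \eqref{grad} is an equality.

We now introduce the deformation of $a(1-a)$. For $\beta\in(0,1]$ and $a\in(0,1)$ we
write $z=\Phi^{-1}(a)$ and define
\begin{equation}\label{defpsi}
\Psi(\beta,a)=\frac1\pi\int_0^\beta\frac{e^{-(1+r^2)z^2/2}}{1+r^2}\,dr,
\qquad \Psi(\beta,0)=\Psi(\beta,1)=0 .
\end{equation}
Subscripts on $\Psi$ denote partial derivatives.

\begin{lemma}\label{psi}
The function $\Psi$ is $C^1$ on $(0,1]\times[0,1]$, with bounded first derivatives, and
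$\Psi(1,a)=a(1-a)$. Moreover, for $0<a<1$,
\begin{equation}\label{pde}
\Psi_{aa}<0\qquad\text{and}\qquad \beta(1+\beta^2)\,\Psi_\beta=-I(a)^2\,\Psi_{aa}.
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{-(1+r^2)z^2/2}=2\pi\,\varphi(z)\varphi(rz)$ and $dz/da=1/\varphi(z)$. Therefore
\[
\Psi_\beta=\frac{2\varphi(z)\varphi(\beta z)}{1+\beta^2},\qquad
\Psi_a=-2\int_0^\beta z\varphi(rz)\,dr=1-2\Phi(\beta z),\qquad
\Psi_{aa}=-\frac{2\beta\varphi(\beta z)}{\varphi(z)} .
\]
This gives \eqref{pde}, as $I(a)=\varphi(z)$. It also shows that $\Psi_\beta$ and $\Psi_a$
are bounded and extend continuously to $a=0,1$, where $\Psi_\beta=0$. Finally,
$\Psi_a(1,a)=1-2a$ and $\Psi(1,0)=0$.
\end{proof}

We can now compare $E$ with a halfspace at each fixed time.

\begin{theorem}\label{flow}
Let $E\subset X$ with $\gamma(E)=m\in(0,1)$, and let $\tau>0$. Then
\begin{equation}\label{borell}
N_E(\tau)\ge\Psi\bigl(\sqrt{\tanh\tau},\,m\bigr),
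\end{equation}
with equality if and only if $E$ is a halfspace.
\end{theorem}

\begin{proof}
For $t\ge\tau$ define $\beta=\beta(t)\in(0,1]$ by
\[
\frac{\beta^2}{1+\beta^2}=\frac{1-e^{-2\tau}}{2(1-e^{-2t})} .
\]
Then $\beta(\tau)=1$ and $\beta(\infty)=\sqrt{\tanh\tau}$, and taking logarithmic
derivatives we find $\beta'=-k_t^2\,\beta(1+\beta^2)$. Consider
\[
F(t)=\int_X\Psi(\beta(t),u_t)\,d\gamma .
\]
The left-hand side of \eqref{borell} is $F(\tau)$. Since $u_t\to m$ in $L^2_\gamma(X)$, the
right-hand side is $\lim_{t\to\infty}F(t)$.

As $t\mapsto u_t$ is $C^1$ in $L^2_\gamma(X)$ and $\Psi$ has bounded continuous
derivatives, $F$ is $C^1$, and
\begin{equation}\label{derivative}
F'(t)=\int_X\bigl(\beta'\,\Psi_\beta+\Psi_a\,\Dg u_t\bigr)\,d\gamma
=\int_{\{0<u_t<1\}}\Psi_{aa}\,\bigl(k_t^2I(u_t)^2-|\Ng u_t|_H^2\bigr)\,d\gamma ,
\end{equation}
where the derivatives of $\Psi$ are evaluated at $(\beta(t),u_t)$. In the second equality,
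the first term comes from \eqref{pde}. The second comes from \eqref{parts} with
$f(a)=\Psi_a(\beta,\min\{\max\{a,\varepsilon\},1-\varepsilon\})$, letting
$\varepsilon\to0$ by dominated convergence on the left and monotone convergence on the
right.

By \eqref{grad} and $\Psi_{aa}<0$ we have $F'\le0$, which proves \eqref{borell}. If $E$ is
a halfspace, then \eqref{grad} is an equality, so $F$ is constant and \eqref{borell} is an
equality too.

Conversely, suppose that equality holds in \eqref{borell}. Then $F'=0$, and
\eqref{derivative} forces equality in \eqref{grad} for every $t>\tau$ (where
$u_t\in\{0,1\}$, both sides of \eqref{grad} vanish). Writing $\chi_E=\sum_j\alpha_je_j$ and
using \eqref{spectral}, we obtain
\[
\sum_jn_je^{-2(n_j-1)t}\alpha_j^2=e^{2t}\int_X|\Ng u_t|_H^2\,d\gamma
=e^{2t}k_t^2\int_XI(u_t)^2\,d\gamma .
\]
Let $t\to\infty$. The right-hand side tends to $I(m)^2$. The left-hand side tends to
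$\sum_{n_j=1}\alpha_j^2$, the squared norm of the projection of $\chi_E$ on
$\{\hat h:h\in H\}$, which is $|b(E)|_H^2$. By Lemma \ref{bary}, $E$ is a halfspace.
\end{proof}

It only remains to integrate in time.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{subord} and Theorem \ref{flow}, every set $E$ of measure $m$ satisfies
\begin{equation}\label{value}
P_{\gamma,s}(E)^2\ge C_s\int_0^\infty\Psi\bigl(\sqrt{\tanh t},\,m\bigr)\,\frac{dt}{t^{1+s}},
\end{equation}
with equality for halfspaces, which therefore solve \eqref{problem}. If $E$ is not a
halfspace, then \eqref{borell} is strict at every time, so \eqref{value} is strict whenever
its right-hand side is finite. Finally, by \eqref{defpsi} the ratio $\Psi(\beta,m)/\beta$
lies between two positive constants for $\beta\in(0,1]$. Hence the right-hand side of
\eqref{value} is comparable to $\int_0^\infty\min\{\sqrt t,1\}\,t^{-1-s}dt$, which is
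finite exactly when $s<1/2$.
\end{proof}

\begin{remark}\label{renorm}
Let $S$ be a halfspace with $\gamma(S)=\gamma(E)$. For $s<1/2$, the deficit
$P_{\gamma,s}(E)^2-P_{\gamma,s}(S)^2$ equals
\[
C_s\int_0^\infty\bigl(N_E(t)-N_S(t)\bigr)\,\frac{dt}{t^{1+s}} .
\]
By Theorem \ref{flow} this integral is well defined in $[0,+\infty]$ for every
$s\in(0,1)$, and it vanishes only if $E$ is a halfspace. In this renormalised sense,
halfspaces are the only minimisers for $s\ge1/2$ as well.
\end{remark}

\end{document}
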